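\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\e}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
\textbf{ESTIMATES FOR CHARACTER SUMS BELOW THE BURGESS\\
EXPONENT IN PRODUCTS OF FINITE FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In an $n$-dimensional product of finite fields of characteristic $p$, and under a condition on the basis, we obtain a power saving for character sums over arbitrarily translated boxes of volume as small as $p^{1+\e}$, in place of $p^{n(1/4+\e)}$. For the norm form of a multiquadratic field of degree $n\geq4$, edges of length $p^{2/n+\e}$ suffice for all primes $p$.
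\end{abstract}

\section{Introduction}

Fix a prime $p$ and consider the algebra
$$R=\F_{q_1}\times\ldots\times\F_{q_s},\qquad q_j=p^{f_j},\qquad f_1+\ldots+f_s=n.$$
We write $x^{(j)}$ for the $j$-th component of $x\in R$. A basis $\omega_1,\ldots,\omega_n$ of $R$ over $\F_p$ and integers $N_i,H_i$ with $1\leq H_i\leq p$ determine the box
$$B=\left\{\sum_{i=1}^nx_i\omega_i\,:\,N_i+1\leq x_i\leq N_i+H_i,\ 1\leq i\leq n\right\}.$$
A multiplicative character of $R$ is a product $\chi(x)=\prod_j\chi_j(x^{(j)})$ of multiplicative characters of the factors, with $\chi_j(0)=0$.

The problem is to find how small $B$ can be if $\sum_{x\in B}\chi(x)$ is to cancel for all values of $N_1,\ldots,N_n$. We begin by recalling what is known. For $R=\F_p$, Burgess \cite{Burg} obtained a power saving when $H_1\geq p^{1/4+\e}$. For a field with an arbitrary basis, after work of Davenport and Lewis \cite{DL} and Chang \cite{Ch}, the same exponent was reached by Konyagin.

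\bigskip

\textbf{Theorem A} (\cite{Kon}). \textit{If $R=\F_{p^n}$, $\chi$ is nontrivial and all $H_i>p^{1/4+\e}$, then}
$$\left|\sum_{x\in B}\chi(x)\right|\ll_{n,\e}|B|p^{-\e^2/2}.$$

In small dimensions Gabdullin replaced the condition on the edges by a condition on the volume (see \cite{Chat} for a partial extension to larger $n$).

\bigskip

\textbf{Theorem B} (\cite{Gab}). \textit{If $R=\F_{p^n}$ with $n\in\{2,3\}$, $\chi|_{\F_p}$ is nontrivial and $|B|\geq p^{n(1/4+\e)}$, then}
$$\left|\sum_{x\in B}\chi(x)\right|\ll_{\e}|B|p^{-\e^2/12}.$$

General algebras $R$ appear when a Dirichlet character is evaluated at a form which splits into linear factors. The next result is due to Bourgain and Chang for $R=\F_p^n$ and to Chu in general.

\bigskip

\textbf{Theorem C} (\cite{BC}, \cite{Chu1}). \textit{Let $F\in\F_p[x_1,\ldots,x_n]$ be a product of $n$ linearly independent linear forms over $\overline{\F}_p$, and let $\psi$ be a nontrivial character modulo $p$. Then the sum of $\psi(F(x))$ over a box with all edges at least $p^{1/4+\e}$ admits a power saving.}

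\bigskip

All these results require $|B|>p^{n/4}$. Recently Chu \cite{Chu2} went below the exponent $1/4$ for a different class of polynomials. Her theorems do so for degree at least $6$ and at least $2800$ variables, and they do not apply to the forms of Theorem C.

Our purpose is to go below this exponent when $R$ has several factors.

\bigskip

\textbf{Theorem 1.} \textit{Let $s\geq2$, $\e>0$, and let $\chi_1$ be nontrivial. Suppose that}

(i) \textit{$x^{(1)}$ takes at least $q_1^{1/2}p^{\e}$ distinct values on $B$;}

(ii) \textit{for each $j=2,\ldots,s$ there is an element $h_j=\sum_ih_{ji}\omega_i$, where $h_{ji}\in\Z$ and $|h_{ji}|\leq p^{-\e}H_i$, such that $h_j^{(j)}=0$ and $h_j^{(1)}\neq0$.}

\noindent\textit{Then}
\begin{equation}\label{main}
\left|\sum_{x\in B}\chi(x)\right|\ll_{n,\e}|B|p^{-\delta},\qquad \delta=\frac{\e^2}{n2^{n+1}}.
\end{equation}

Neither condition depends on the position of the box. We keep the notation $\delta$ throughout. For the sums of Bourgain and Chang, both conditions follow from a property of just one of the linear forms.

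\bigskip

\textbf{Corollary 1.} \textit{Let $n\geq2$, let $L_1,\ldots,L_n$ be linearly independent linear forms in $n$ variables over $\F_p$, and let $\psi$ be a nontrivial character modulo $p$. Suppose that $L_1$ takes every value in $\F_p$ on $[-X,X]^n\cap\Z^n$ and that $Xp^{\e}\leq H_i\leq p$ for all $i$. Then}
$$\left|\sum_{N_i<x_i\leq N_i+H_i}\psi\bigl(L_1(x)\cdots L_n(x)\bigr)\right|\ll_{n,\e}H_1\cdots H_n\,p^{-\delta/4}.$$

For example, if $L_1=x_1+bx_2+\ldots+b^{n-1}x_n$ with $b=\lceil p^{1/n}\rceil$, one can take $X=b$. We will also see that $X\ll_n p^{1/n+\e}$ is admissible for all but $O_n(p^{n-n\e})$ of the $p^n$ forms $L_1$. For these forms the exponent $1/4$ in Theorem C is replaced by $1/n$, whatever $L_2,\ldots,L_n$ are. Some condition on the forms is needed unless one improves Burgess's theorem itself, since for $L_i=x_i$ the sum is a product of $n$ sums over intervals.

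When the basis comes from a fixed number field, no further condition on it is required, and large factors can be treated too. Let $K$ be a number field of degree $n$ with a fixed integral basis $\omega_1,\ldots,\omega_n$. For an unramified prime $p$ put $R=\OK/p\OK$ and order the residue degrees so that $f_1\geq\ldots\geq f_s$. If $s\geq2$, define
\begin{equation}\label{gamma}
\gamma(p)=\frac1n\,\min_{1\leq a<s}\ \max\left\{f_{a+1},\ \frac{f_1+\ldots+f_a+2f_{a+1}}{4}\right\}.
\end{equation}

\textbf{Theorem 2.} \textit{Let $R=\OK/p\OK$ with $s\geq2$, let all $\chi_j$ be nontrivial, and let $0<\e\leq1/(2n)$. If $H_i\geq p^{\gamma(p)+\e}$ for all $i$, then
$$\left|\sum_{x\in B}\chi(x)\right|\ll|B|p^{-\delta},$$
where the implied constant depends only on $K$, its basis and $\e$.}

\bigskip

The norm map of an extension of finite fields is surjective. Hence Theorem 2 applies to $\chi=\psi\circ\Nm$, where $\Nm$ is the norm of $K/\Q$ and $\psi$ is any nontrivial character modulo $p$. The next statement shows how often it improves Theorem C.

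\bigskip

\textbf{Corollary 2.} \textit{Let $n\geq2$ and let $p$ be unramified in $K$.}

(a) \textit{If $p$ splits completely, then $\gamma(p)=1/n$.}

(b) \textit{If $K/\Q$ is Galois with group of exponent $e<n$, then $\gamma(p)\leq e/n$ for every such $p$.}

(c) \textit{If $n\geq5$ and at least three of the $f_j$ are equal to $1$, then $\gamma(p)\leq\frac14-\frac1{4n}$.}

(d) \textit{If the normal closure of $K$ has Galois group $S_n$, then the primes with $\gamma(p)<1/4$ have density $1-o(1)$ as $n\to\infty$.}

\bigskip

Thus for the norm form of $\Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7)$, an irreducible form in $16$ variables, edges of length $p^{1/8+\e}$ suffice for all primes. Adjoining more square roots makes the exponent arbitrarily small.

We stress that we do not improve the exponent $1/4$ when $R$ is a field. Our argument needs zero divisors, and it adds nothing to Theorems A and B in that case.

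Both theorems rest on one mean value estimate. Let $R'$ be a product of at most $n$ finite fields of characteristic $p$, let $Q=|R'|$, and let $\chi'$ be a character of $R'$ all of whose components are nontrivial. Fix invertible elements $c_1,\ldots,c_m\in R'$ and an integer $T$, and put $I=\{1,\ldots,T\}$. For $z\in R'$ define
$$M(z)=\max_{g_1,\ldots,g_m}\frac1{T^m}\left|\sum_{t\in I^m}\chi'(z+t_1c_1+\ldots+t_mc_m)\,g_1(t)\cdots g_m(t)\right|,$$
where the maximum is over functions on $I^m$ such that $|g_i|\leq1$ and $g_i$ does not depend on $t_i$.

\bigskip

\textbf{The Key Lemma.} \textit{Let $1\leq m<p$ and $1\leq T\leq p$. For a positive integer $r$ put $k=2^{m+1}r$. Then}
$$\sum_{z\in R'}M(z)^k\ll_{n,m,r}QT^{-r}+Q^{1/2}.$$

\bigskip

The ingredients of the proofs are classical. Removing the factors of a modulus one at a time by differencing is the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR}. Their results on smooth integer moduli, and the later ones in \cite{Ch2} and \cite{CGZ}, are the closest earlier work and the model for Theorem 1. Here the prime $p$ plays the part of a smooth modulus, because it factors in the lattice of the box. In Theorem 2 we combine the differencing with the shift $x\mapsto x+yz$ of Burgess and Karatsuba \cite{Kar}, in the form used in \cite{Ch}, \cite{Kon} and \cite{Gab}. Lemma 1 below is the standard inequality for box norms (see \cite{Gow}).

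Section 2 contains the proof of the Key Lemma. The theorems and corollaries are proved in Section 3.

\section{Proof of the Key Lemma}

We write $\E$ for the average. For $\tau=(t^0,t^1)\in I^m\times I^m$ and $\eta\in\{0,1\}^m$ put $t^\eta=(t_1^{\eta_1},\ldots,t_m^{\eta_m})$. For a function $F$ on $I^m$ define
$$U(F)=\E_{\tau}\prod_{\eta\in\{0,1\}^m}\mathcal C^{|\eta|}F(t^\eta),$$
where $\mathcal C$ is complex conjugation and $|\eta|=\eta_1+\ldots+\eta_m$. Averaging first over $t_m^0,t_m^1$ shows that $U(F)\geq0$. Finally, set
$$F_z(t)=\chi'(z+t_1c_1+\ldots+t_mc_m).$$
The Key Lemma is an immediate consequence of the two statements below.

\begin{lem}
If $|g_i|\leq1$ and $g_i$ does not depend on $t_i$, then
$$\left|\E_tF(t)g_1(t)\cdots g_m(t)\right|^{2^m}\leq U(F).$$
In particular, $M(z)^{2^m}\leq U(F_z)$.
\end{lem}

\begin{lem}
Under the assumptions of the Key Lemma,
$$\sum_{z\in R'}U(F_z)^{2r}\ll_{n,m,r}QT^{-r}+Q^{1/2}.$$
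\end{lem}

\subsection{Proof of Lemma 1}

For $m=1$ the function $g_1$ is constant and $U(F)=|\E F|^2$. For $m>1$ write $t=(t',t_m)$. Since $g_m$ depends only on $t'$, the Cauchy--Schwarz inequality gives
$$\left|\E_tFg_1\cdots g_m\right|^2\leq\E_{a,b\in I}\left|\E_{t'}F(t',a)\overline{F(t',b)}\prod_{i<m}g_i(t',a)\overline{g_i(t',b)}\right|.$$
Raise both sides to the power $2^{m-1}$, use H\"older's inequality, and apply the induction hypothesis for each pair $(a,b)$. The resulting upper bound is
$$\E_{a,b}\,U\bigl(F(\cdot,a)\overline{F(\cdot,b)}\bigr)=U(F).$$

\subsection{Proof of Lemma 2}

We need Weil's estimate in the following form.

\bigskip

\textbf{Theorem D} (\cite{Sch}, Chapter II, Theorem 2C$'$). \textit{Let $\psi$ be a multiplicative character of $\F_q$ of order $d>1$. If a monic polynomial $f\in\F_q[x]$ has $v$ distinct roots and is not a $d$-th power, then}
$$\left|\sum_{x\in\F_q}\psi(f(x))\right|\leq(v-1)q^{1/2}.$$

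Expanding the power, we have
\begin{equation}\label{expand}
\sum_{z\in R'}U(F_z)^{2r}=\E_{\tau_1,\ldots,\tau_{2r}}\ \sum_{z\in R'}\ \prod_{l=1}^{2r}\prod_{\eta}\mathcal C^{|\eta|}F_z\bigl(t^\eta(\tau_l)\bigr).
\end{equation}
The sum over $z$ is a product of sums over the fields which form $R'$. Consider one of these fields, $\F_q$. Let $\psi$ be the corresponding component of $\chi'$, let $d$ be its order, and let $b_1,\ldots,b_m\in\F_q^*$ be the components of $c_1,\ldots,c_m$. With $\tau$ we associate the set
$$V(\tau)=\Bigl\{\sum_it_i^{\eta_i}b_i\,:\,\eta\in\{0,1\}^m\Bigr\}\subseteq\F_q$$
and the following element of the integral group ring of $(\F_q,+)$, supported on $V(\tau)$:
$$D(\tau)=\sum_{\eta}(-1)^{|\eta|}\Bigl[\sum_it_i^{\eta_i}b_i\Bigr]=\prod_{i=1}^m\bigl([t_i^0b_i]-[t_i^1b_i]\bigr).$$
Say that $(\tau_1,\ldots,\tau_{2r})$ is \textit{bad} for $\F_q$ if all the coefficients of $\sum_lD(\tau_l)$ are divisible by $d$.

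Since $\overline{\psi(x)}=\psi(x^{d-1})$ for all $x\in\F_q$, the sum over $\F_q$ in (\ref{expand}) has the form $\sum_x\psi(f(x))$, where $f$ is monic and has at most $2^{m+1}r$ distinct roots. The multiplicities of these roots are congruent modulo $d$ to the coefficients of $\sum_lD(\tau_l)$. By Theorem D, the sum over $z$ is therefore $O(Q^{1/2})$ for a tuple which is bad for none of the fields. For the other tuples it is at most $Q$ in absolute value. So it suffices to show that a random tuple is bad for a given field with probability $O(T^{-r})$.

Call $\tau$ \textit{degenerate} if $t_i^0=t_i^1$ for some $i$. We claim that
\begin{equation}\label{nonzero}
D(\tau)\not\equiv0\pmod d\quad\mbox{if $\tau$ is not degenerate.}
\end{equation}
Each $b_i$ is annihilated by $q/p$ of the $q$ linear functionals $\F_q\to\F_p$. As $m<p$, there is a functional $\lambda$ with $\lambda(b_i)\neq0$ for all $i$. Let $\ell$ be a prime divisor of $d$. Then $\ell\neq p$, so $\overline{\F}_\ell$ contains an element $\zeta$ of order $p$. The ring homomorphism $[x]\mapsto\zeta^{\lambda(x)}$ sends $D(\tau)$ to
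$$\prod_{i=1}^m\left(\zeta^{t_i^0\lambda(b_i)}-\zeta^{t_i^1\lambda(b_i)}\right),$$
which is non-zero because $0<|t_i^0-t_i^1|<p$. This proves (\ref{nonzero}).

Given a bad tuple, join two distinct indices $l,l'\in\{1,\ldots,2r\}$ if $V(\tau_l)$ meets $V(\tau_{l'})$, and choose a rooted spanning tree in every component of this graph. By (\ref{nonzero}), $\tau_l$ is degenerate for each isolated vertex $l$. A tree with $v\geq2$ vertices has $v-1\geq v/2$ edges. Hence the number of edges of the forest plus the number of its isolated vertices is at least $r$.

Now fix such a rooted forest; there are $O_r(1)$ choices. Choose the $\tau_l$ at random one by one, parents before children. An isolated vertex is degenerate with probability at most $m/T$. Each of the $2^m$ sums defining $V(\tau_l)$ takes a prescribed value with probability at most $1/T$, so $V(\tau_l)$ meets the set of its parent with conditional probability at most $4^m/T$. Thus the forest occurs for a bad tuple with probability $O_{m,r}(T^{-r})$. Lemma 2 and the Key Lemma are proved.

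\section{Proof of the Theorems}

We may assume that $p$ is large, since otherwise the estimates are trivial. We will use twice the following observation. If $w=\sum_iw_i\omega_i$ with $w_i\in\Z$ and $|w_i|\leq\rho H_i$, then
\begin{equation}\label{shift}
\left|\sum_{x\in B}\chi(x)-\sum_{x\in B}\chi(x+w)\right|\leq2n\rho|B|.
\end{equation}

\subsection{Proof of Theorem 1}

Condition (ii) forces $\e\leq1$. We apply the Key Lemma with $R'=\F_{q_1}$, $\chi'=\chi_1$, $m=s-1$, the elements $h_2^{(1)},\ldots,h_s^{(1)}$ in the role of the $c_i$, and
$$T=\lfloor p^{\e/2}\rfloor,\qquad r=\lceil n/\e\rceil,\qquad k=2^sr\leq n2^{n+1}/\e.$$
Since $T^r\gg p^{n/2}\geq q_1^{1/2}$, it gives
\begin{equation}\label{M1}
\sum_{z\in\F_{q_1}}M(z)^k\ll q_1^{1/2}.
\end{equation}

Average (\ref{shift}) over $w=t_2h_2+\ldots+t_sh_s$ with $t_j\in I$. For $j\geq2$ the factor $\chi_j\bigl((x+w)^{(j)}\bigr)$ does not depend on $t_j$, because $h_j^{(j)}=0$. By the definition of $M$,
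\begin{equation}\label{red1}
\left|\sum_{x\in B}\chi(x)\right|\leq\sum_{z\in\F_{q_1}}\nu(z)M(z)+O(p^{-\e/2}|B|),
\end{equation}
where $\nu(z)=\#\{x\in B:x^{(1)}=z\}$.

To bound $\nu$, regard $B$ as a subset of $\Z^n$, and let $A\subseteq B$ contain exactly one point for each value taken by the first component. For fixed $z$, the integer vectors $x+y$ with $x\in B$, $x^{(1)}=z$, $y\in A$ are distinct, since the first component of the sum determines $y$. They lie in a box with at most $2^n|B|$ integer points. By (i),
$$\nu(z)\leq2^n|B|/|A|\leq2^n|B|q_1^{-1/2}p^{-\e}.$$
H\"older's inequality and (\ref{M1}) now yield
$$\frac1{|B|}\sum_z\nu(z)M(z)\leq\left(\frac1{|B|}\sum_z\nu(z)M(z)^k\right)^{1/k}\ll p^{-\e/k}\leq p^{-\delta}.$$
Together with (\ref{red1}) this proves (\ref{main}).

\subsection{Proof of Theorem 2}

Here the implied constants may depend on $K$, its basis and $\e$. We regard $B$ as a subset of $\OK$ and denote by $\|x\|$ the largest absolute value of a coordinate of $x\in\OK$. Then
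$$\|xy\|\ll\|x\|\|y\|,\qquad|\Nm x|\ll\|x\|^n.$$
Write $p\OK=\fp_1\cdots\fp_s$, where $\OK/\fp_j=\F_{q_j}$. Let $a$ attain the minimum in (\ref{gamma}), and put
$$\gamma=\gamma(p),\qquad u=f_{a+1},\qquad g=f_1+\ldots+f_a.$$
Thus $g\geq u$ and
\begin{equation}\label{gu}
n\gamma\geq u,\qquad 2n\gamma-u=\max\{u,g/2\}.
\end{equation}

More than $q_j$ elements of $\OK$ have all their coordinates in $[0,q_j^{1/n}]$, so two of them are congruent modulo $\fp_j$. Hence for each $j>a$ there is an element
$$c_j\in\fp_j\setminus\{0\},\qquad\|c_j\|\leq q_j^{1/n}\leq p^{u/n}.$$
As $0<|\Nm c_j|\ll q_j$ and $p$ is large, $\Nm c_j$ is not divisible by $pq_j$. Therefore
\begin{equation}\label{cj}
c_j\notin\fp_i\quad\mbox{for all }i\neq j.
\end{equation}

\medskip

\textit{The case $g=u$.} Here $a=1$ and $p^{\gamma}=q_1^{1/n}$. The elements $h_j=c_j$ satisfy condition (ii) of Theorem 1. If $\kappa>0$ is a small constant, differences of points in a cube with edge $\kappa q_1^{1/n}$ have norm less than $q_1$ in absolute value, so these points are distinct modulo $\fp_1$. Hence $x^{(1)}$ takes $\gg q_1$ values on $B$. Since $\e\leq1/4$, condition (i) holds as well, and Theorem 1 applies.

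\medskip

\textit{The case $g\geq u+1$.} Put $H=\lceil p^{\gamma+\e}\rceil$. After cutting $B$ into smaller boxes we may suppose that $H\leq H_i\leq2H$ for all $i$. Set
$$\fq=\fp_1\cdots\fp_a,\qquad R'=\OK/\fq,\qquad Q=p^g,\qquad\chi'=\chi_1\cdots\chi_a,$$
$$T=\lfloor p^{\e/4}\rfloor,\qquad Y=\lfloor p^{\gamma-u/n+\e/2}\rfloor,\qquad r=\lceil2n/\e\rceil.$$
By (\ref{cj}), the $m=s-a$ elements $c_{a+1},\ldots,c_s$ are invertible in $R'$. Since $T^r\gg Q^{1/2}$, the Key Lemma gives
\begin{equation}\label{M2}
\sum_{z\in R'}M(z)^k\ll Q^{1/2},\qquad k=2^{m+1}r\leq3n2^n/\e.
\end{equation}

Let $B_0$ be the set of $y\in\OK$ which have all their coordinates in $[1,Y]$ and are invertible modulo $\fq$. Note that $p^{\e/2}\ll Y\leq p$. For each $j$ some $\omega_i$ lies outside $\fp_j$, and once the other coordinates of $y$ are fixed, at most one value of the $i$-th coordinate gives $y\in\fp_j$. Thus $|B_0|\geq Y^n-nY^{n-1}\gg Y^n$. The number $W=|B||B_0|$ satisfies $W\asymp(HY)^n\asymp p^{2n\gamma-u+3n\e/2}$. By (\ref{gu}) we have $g/2\leq2n\gamma-u\leq g-1$, and so
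\begin{equation}\label{W}
Q^{1/2}p^{3n\e/2}\ll W\ll Qp^{-1/4}.
\end{equation}

We average (\ref{shift}) over the shifts
$$w=y(t_{a+1}c_{a+1}+\ldots+t_sc_s),\qquad y\in B_0,\quad t_j\in I,$$
for which $\|w\|\ll YTp^{u/n}\ll Hp^{-\e/4}$. We have
$$\chi(x+w)=\chi'(y)\,\chi'\Bigl(xy^{-1}+\sum_{j>a}t_jc_j\Bigr)\prod_{j>a}\chi_j\bigl((x+w)^{(j)}\bigr),$$
where $y^{-1}$ is taken in $R'$. The $j$-th factor of the last product does not depend on $t_j$. Consequently,
\begin{equation}\label{red2}
\frac1{|B|}\left|\sum_{x\in B}\chi(x)\right|\leq\frac1W\sum_{z\in R'}\nu(z)M(z)+O(p^{-\e/4}),
\end{equation}
where now $\nu(z)=\#\{(x,y)\in B\times B_0:xy^{-1}=z\mbox{ in }R'\}$. Clearly $\sum_z\nu(z)=W$. We claim that
\begin{equation}\label{energy}
\sum_{z\in R'}\nu(z)^2\ll Wp^{n\e/2}.
\end{equation}

The left side counts the solutions of $xy'\equiv x'y\pmod{\fq}$ with $x,x'\in B$ and $y,y'\in B_0$. Fix $y,y'$. The difference $(v,v')$ of two solutions $(x,x')$ satisfies $\|v\|,\|v'\|\leq2H$ and $vy'-v'y\in\fq$. By (\ref{W}),
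$$|\Nm(vy'-v'y)|\ll(HY)^n\ll Qp^{-1/4},$$
whereas a non-zero element of $\fq$ has norm at least $Q$ in absolute value. Hence $vy'=v'y$ in $\OK$. It follows that
$$\sum_z\nu(z)^2\leq|B_0|^2+\#\{(v,v',y,y')\,:\,vy'=v'y\neq0\},$$
where $\|v\|,\|v'\|\leq2H$ and $y,y'\in B_0$.

There are $O(W)$ choices of $(v,y')$. The ideal $(vy')$ has norm $p^{O(1)}$, so it has $p^{o(1)}$ divisors, and $(y)$ is one of them. All conjugates of $y$ are $O(p)$ and $|\Nm y|\geq1$, so the logarithms of their absolute values are $O(\log p)$. By Dirichlet's unit theorem, a given ideal has $O(\log^np)$ generators of this kind. Finally, $v,y',y$ determine $v'$. Since $|B_0|^2\leq W$, this proves (\ref{energy}).

By H\"older's inequality and the bounds (\ref{M2}), (\ref{W}) and (\ref{energy}),
\begin{multline*}
\frac1W\sum_z\nu(z)M(z)\leq\frac1W\left(\sum_z\nu(z)\right)^{1-2/k}\left(\sum_z\nu(z)^2\right)^{1/k}\left(\sum_zM(z)^k\right)^{1/k}\\
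\ll\left(\frac{p^{n\e/2}Q^{1/2}}{W}\right)^{1/k}\ll p^{-n\e/k}.
\end{multline*}
As $n\e/k\geq\e^2/(3\cdot2^n)\geq\delta$ and $\e/4\geq\delta$, Theorem 2 follows from (\ref{red2}).

\subsection{Proof of the Corollaries}

\textit{Corollary 1.} Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. Take $R=\F_p^n$, $\omega_i=(L_1(e_i),\ldots,L_n(e_i))$ and all $\chi_j=\psi$. We check the conditions of Theorem 1 with $\e/2$ in place of $\e$. The assumptions imply $X\geq1$ and $\e\leq1$. The box contains a translate of $[-X,X]^n\cap\Z^n$, so $L_1$ takes all $p$ values on it, and (i) holds.

For $z\in\F_p$ choose $v_z\in[-X,X]^n\cap\Z^n$ with $L_1(v_z)=z$, taking $v_0=0$. The form $L_1$ vanishes at all the vectors
$$v_z+v_{z'}-v_{z+z'},\qquad e_i-v_{L_1(e_i)}.$$
Fix $j\geq2$. If $L_j$ also vanished at all of them, the map $z\mapsto L_j(v_z)$ would be additive, hence of the form $z\mapsto\lambda z$, and we would get $L_j=\lambda L_1$. So one of these vectors, say $w$, has $L_1(w)=0$ and $L_j(w)\neq0$. Among the $p+1$ vectors $w$ and $v_z$, $z\in\F_p$, two have the same value of $L_j$. They are not $w$ and $v_0$, so their values of $L_1$ are different. Their difference has coordinates at most $4X\leq p^{-\e/2}H_i$ in absolute value and can serve as $h_j$. Thus (ii) holds, and the corollary is proved.

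It remains to justify the remark on typical forms. For a non-zero form $L_1=\sum_i a_ix_i$ let $h$ be the minimum over $\lambda\in\F_p^*$ of $\max_i|\lambda a_i|$, the residues being taken in $(-p/2,p/2)$. The lattice $\Gamma=\{x\in\Z^n:L_1(x)=0\}$ has dual lattice $\Z^n+\Z(a_1,\ldots,a_n)/p$, whose non-zero vectors have length at least $h/p$. The product of the covering radius of a lattice and the length of the shortest non-zero dual vector is $O_n(1)$ (see \cite{Ban}). So every coset of $\Gamma$ in $\Z^n$ contains a vector of length $O_n(p/h)$, and we can take $X\ll_np/h$. Finally, the number of forms with $h\leq p^{1-1/n-\e}$ is $O_n\bigl(p\cdot p^{n-1-n\e}\bigr)$, as stated.

\bigskip

\textit{Corollary 2.} If all $f_j$ are equal to some $f<n$, then (\ref{gamma}) gives $\gamma(p)=f/n$, the minimum being attained at $a=1$. In a Galois field $f$ is the order of a Frobenius element. This proves (a) and (b). For (c), take $a=s-3$, so that $f_{a+1}=1$ and $f_1+\ldots+f_a=n-3$.

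For (d), suppose that for some $v<n/4$ at least three of the $f_j$ lie in $(2v/3,v]$. If all $f_j\leq v$, the choice $a=1$ gives $\gamma(p)\leq v/n<1/4$. Otherwise let $a$ be the number of $f_j$ exceeding $v$. Then $f_{a+1}\leq v$ and $f_1+\ldots+f_a<n-2v$, so again $\gamma(p)<1/4$.

By Chebotarev's theorem, $(f_1,\ldots,f_s)$ is distributed as the cycle type of a random element of $S_n$. As $n\to\infty$, the numbers of cycles of fixed lengths $l$ converge jointly to independent Poisson variables with means $1/l$ (Goncharov's theorem; see \cite{AT}). Fix $J$ and take $v=3,3^2,\ldots,3^J$. The intervals $(2v/3,v]$ are disjoint, and the sum of $1/l$ over each is at least $1/3$. Hence the limiting probability that each of them contains the lengths of at most two cycles is at most $(1-c)^J$, with an absolute constant $c>0$. Since $J$ is arbitrary, (d) follows.

\begin{thebibliography}{99}

\bibitem{AT} R. Arratia, S. Tavar\'e, The cycle structure of random permutations, \textit{Ann. Probab.} \textbf{20} (1992), 1567--1591.

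\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \textit{Math. Ann.} \textbf{296} (1993), 625--635.

\bibitem{BC} J. Bourgain, M.-C. Chang, On a multilinear character sum of Burgess, \textit{C. R. Math. Acad. Sci. Paris} \textbf{348} (2010), 115--120.

\bibitem{Burg} D. A. Burgess, On character sums and primitive roots, \textit{Proc. London Math. Soc.} (3) \textbf{12} (1962), 179--192.

\bibitem{Ch} M.-C. Chang, On a question of Davenport and Lewis and new character sum bounds in finite fields, \textit{Duke Math. J.} \textbf{145} (2008), 409--442.

\bibitem{Ch2} M.-C. Chang, Short character sums for composite moduli, \textit{J. Anal. Math.} \textbf{123} (2014), 1--33.

\bibitem{Chat} A. Chattopadhyay, Burgess-type volume dependent bounds for character sums over $\F_{p^n}$, arXiv:2602.22167.

\bibitem{Chu1} R. Chu, Estimates for short character sums evaluated at homogeneous polynomials, arXiv:2501.12325.

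\bibitem{Chu2} R. Chu, Short character sums of inhomogeneous polynomials, arXiv:2609.04092.

\bibitem{CGZ} T. Cochrane, A. Granville, J. Zheng, Mixed incomplete character sums of rational functions with smooth moduli, arXiv:2601.10927.

\bibitem{DL} H. Davenport, D. J. Lewis, Character sums and primitive roots in finite fields, \textit{Rend. Circ. Mat. Palermo} (2) \textbf{12} (1963), 129--136.

\bibitem{Gab} M. R. Gabdullin, Estimates for character sums in finite fields of order $p^2$ and $p^3$, arXiv preprint, June 2018.

\bibitem{Gow} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \textit{Ann. of Math.} (2) \textbf{166} (2007), 897--946.

\bibitem{GR} S. W. Graham, C. J. Ringrose, Lower bounds for least quadratic non-residues, in \textit{Analytic Number Theory}, Progr. Math. \textbf{85}, Birkh\"auser, 1990, 269--309.

\bibitem{HB} D. R. Heath-Brown, Hybrid bounds for Dirichlet $L$-functions, \textit{Invent. Math.} \textbf{47} (1978), 149--170.

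\bibitem{Kar} A. A. Karatsuba, Character sums and primitive roots in finite fields, \textit{Dokl. Akad. Nauk SSSR} \textbf{180} (1968), 1287--1289.

\bibitem{Kon} S. V. Konyagin, Estimates of character sums in finite fields, \textit{Math. Notes} \textbf{88} (2010), 503--515.

\bibitem{Sch} W. M. Schmidt, \textit{Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. \textbf{536}, Springer, 1976.

\end{thebibliography}

\end{document}
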